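# Coin billiards are chaotic at all but finitely many heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri and Clarke proved that a noncircular coin billiard has a horseshoe when the coin is tall enough, and left the other heights open. We prove that an analytic table not of constant width gives a horseshoe at all but finitely many heights. For noncircular analytic tables of constant width, the exceptions form at most a sequence tending to zero. There are no exceptions if the curvature is a nonconstant meromorphic function of arclength, nor for a generic smooth table. We also show that KAM curves accumulate on the boundary of phase space for thin or nearly circular coins, and we determine which tables have an essential invariant curve at large heights.

## 1. Introduction

A *table* $\Gamma$ is a bounded convex plane domain whose boundary has length $2\pi$ and positive curvature $\kappa$. Let $\gamma(s)$, $s\in\mathbb T=\mathbb R/2\pi\mathbb Z$, be its arclength parametrisation, and put $\rho=1/\kappa$. On $\mathbb A=\mathbb T\times(0,\pi)$, let $B$ be the billiard map, and set
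$$S_\ell(s,\theta)=(s+\ell\cot\theta,\theta),\qquad T_\ell=S_\ell\circ B .$$
The *coin map* $T_\ell$ describes geodesics on the surface of $\Gamma\times[0,\ell]$. Bialy [Bi] asked whether it has KAM curves near $\partial\mathbb A$, which noncircular tables make it integrable, and whether it can be ergodic.

A *horseshoe* is a compact, transitive, hyperbolic invariant set of positive topological entropy. An analytic first integral on a connected neighbourhood of a horseshoe is constant [Mo]. We say that $T_\ell$ has *boundary horseshoes* if it has a sequence of mutually conjugate horseshoes converging to $\{\theta=0\}$.

### Previous results

The best results I know of are those of Barbieri and Clarke [BC].

- **A.** If $\Gamma$ is analytic, and $\ell$ is small or $\Gamma$ is nearly circular, there are KAM curves in a strip that is close to $\partial\mathbb A$ but bounded away from it.
- **B.** If $\Gamma$ is $C^5$ and noncircular, and $\ell>\ell_0:=-3/\min\rho''$, then no essential invariant curve passes near $\partial\mathbb A$, and $T_\ell$ has a horseshoe.
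- **C.** If essential invariant curves fill $\mathbb A$, then $\Gamma$ is a disc.

They leave nonintegrability for $\ell\le\ell_0$ open, and identify exponentially small splitting of separatrices as the obstacle. Note that $\ell_0\to\infty$ as $\Gamma$ approaches a disc.

### New results

**Theorem 1.** *Let $\Gamma$ be a noncircular real-analytic table.*

*(a) If $\Gamma$ does not have constant width, then $T_\ell$ has a horseshoe for all but finitely many $\ell>0$. In particular, it has one for all sufficiently small $\ell>0$.*

*(b) In every case there is a set $E\subset(0,\ell_0]$, with no accumulation point except possibly $0$, such that $T_\ell$ has boundary horseshoes for every positive $\ell\notin E$.*

*(c) If $\kappa(s)$ extends meromorphically to $\mathbb C$, for instance if it is a trigonometric polynomial, then $T_\ell$ has boundary horseshoes for every $\ell>0$.*

No nondegeneracy is assumed. Part (a) covers all noncircular ellipses.

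**Corollary 2.** *For $4\le r\le\infty$, a residual set of $C^r$ tables has boundary horseshoes at every height $\ell>0$.*

The next theorem strengthens A and answers Bialy's first question in both of its regimes.

**Theorem 3.** *There is an integer $r_0$, and for each $\eta>0$ a constant $c_\eta>0$, with the following property. Let $\Gamma$ be $C^{r_0+3}$ with $\ell\|\rho'\|_{C^{r_0}}<c_\eta$. Then, for all small $\delta$, essential invariant curves with Diophantine rotation numbers cover at least a fraction $1-\eta$ of the Lebesgue measure of $\mathbb T\times(0,\delta)$.*

Call $\theta_*\in(0,\pi)$ a *Gutkin angle* if the circle $\{\theta=\theta_*\}$ is $B$-invariant [Gu]. As observed in [BC], such a circle is invariant under every $T_\ell$. We prove a converse, which gives a global version of B.

**Theorem 4.** *Let $\Gamma$ be a $C^3$ table with no Gutkin angle. There is $c_*>0$ such that, for all large $\ell$, some orbit of $T_\ell$ satisfies $\cot\theta_n=c_*n+O(1)$ for $n\in\mathbb Z$. Consequently, for any $C^3$ table and all large $\ell$, the map $T_\ell$ has an essential invariant curve if and only if the table has a Gutkin angle.*

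The involution $(s,\theta)\mapsto S_\ell(s,\pi-\theta)$ conjugates $T_\ell$ to its inverse, so statements near $\theta=0$ also hold near $\theta=\pi$.

I do not prove that the exceptional set is always empty, nor that it is finite for tables of constant width. Ergodicity is not addressed.

### Method and standard facts

We never estimate a splitting. We show that a separatrix connection which exists for an accumulating set of parameters continues to parameters where it is impossible. For (a), the continuation runs through *negative* heights to $\ell=-\infty$.

An analogous dichotomy for invariant curves and tori made of periodic points appears in [AMS, FS]. Part (c) extends Ushiki's argument for entire maps [Us] to meromorphic maps and parabolic fixed points. For earlier work on the standard map and special classes of its generalisations, see [Fo, Ge, Ol, BGM].

We use the following results.

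- **(F1)** If a smooth surface diffeomorphism has positive entropy on a compact invariant set, then every neighbourhood of that set contains a horseshoe [Ka; KH, Supplement].
- **(F2)** A horseshoe persists under $C^1$-small perturbations, up to a conjugacy close to the identity [KH, §18.2].
- **(F3)** An area-preserving twist map of a compact annulus with zero entropy has an essential invariant circle for each rotation number strictly between those of the boundaries [An]. By Birkhoff's theorem these circles are graphs, with Lipschitz constants controlled by the twist and the $C^1$ norm [He].
- **(F4)** There is $r_0$ such that the following holds for each $\eta>0$. If an exact area-preserving map on $\mathbb T\times[-1,2\pi+1]$ is sufficiently $C^{r_0}$-close to $(x,y)\mapsto(x+y,y)$, then its Diophantine invariant graphs cover all but a fraction $\eta$ of $\mathbb T\times[0,2\pi]$ [La, Pö].
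- **(F5)** For a smooth table, $B$ has KAM graphs arbitrarily near each boundary component. Each persists under sufficiently small smooth exact perturbations [La].

## 2. Continuation of connections

Let $G_\mu(x,y)=(\bar x,\bar y)$ be diffeomorphisms of a horizontal strip that preserve an analytic area form. Assume they are jointly analytic in $(x,y,\mu)$, where $\mu$ ranges over an open interval.

Let $P$ be a fixed point, independent of $\mu$, at which $\partial\bar x/\partial y\neq0$. Take its abscissa to be $0$. Near $P$, two consecutive abscissae determine an orbit, and
$$x_{n-1}-2x_n+x_{n+1}=\Phi(x_n,\,x_{n+1}-x_n) \tag{1}$$
with $\Phi(x,q)$ analytic, also in $\mu$. Area preservation gives $\Phi_q(0,0)=0$.

Call $P$ a *saddle of order $p$* if $p$ is odd and, for every $\mu$,
$$\Phi(x,0)=c(\mu)x^p+O(x^{p+1}),\qquad c(\mu)>0 .$$
Since $\Phi_q(0,0)=0$, this is equivalent to
$$x_0=x_1=x\quad\Longrightarrow\quad x_2-x_1=c(\mu)x^p+O(x^{p+1}). \tag{2}$$
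The notion is therefore unchanged on passing to $G_\mu^{-1}$. It is also unchanged by analytic changes of abscissa. A saddle is an isolated fixed point, locally uniformly in $\mu$.

**Lemma 5.** *Let $P$ be a saddle of order $p$, and fix $\mu_0$. For some $t_0$, all $t>t_0$ and all $\mu$ near $\mu_0$, there is an analytic function $x(t,\mu)>0$ with $\partial_tx<0$, such that $(x(t+n,\mu))_{n\ge0}$ are the abscissae of an orbit converging to $P$. For fixed $\mu$:*

*(i) If $p=1$, then $x=\phi(e^{-\lambda t})$, where $\lambda>0$ and $\phi$ is holomorphic near $0$, with $\phi(0)=0$ and $\phi'(0)>0$.*

*(ii) If $p>1$, then $x$ is holomorphic on $\operatorname{Re}t>t_0$ and tends to $0$ as $|t|\to\infty$ there. In horizontal half-strips $\partial_tx\sim-Ct^{-\alpha-1}$, where $\alpha=2/(p-1)$ and $C>0$.*

*(iii) These orbits fill a graph that is $C^1$ up to $P$. Any continuous forward-invariant graph over $[0,\varepsilon]$ whose orbits converge to $P$ agrees with it near $P$.*

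The same holds on the side $x<0$, and for $G_\mu^{-1}$.

*Proof.* For $p=1$ the point is hyperbolic. Then (i) is Poincaré's parametrisation of the stable manifold, which depends analytically on parameters.

Let $p>1$, so that $0<\alpha\le1$ and $p\alpha=\alpha+2$. All estimates below hold for complex arguments, uniformly for complex $\mu$ near $\mu_0$.

*Normalisation.* Write the invariant area as $m(x_0,x_1)\,dx_0\wedge dx_1$ with $m>0$. After changing the abscissa to $\int_0^x\sqrt{m(u,u)}\,du$, we have $m(x,x)=1$. Hence $m(x-q,x)-m(x,x+q)=O(q^2)$. Invariance reads
$$(1-\Phi_q)\,m(x-q+\Phi,x)=m(x,x+q),$$
so $|\Phi_q|\le C(|\Phi|+|q|^2)$. Gronwall's inequality gives
$$\Phi(x,q)=\Phi(x,0)+O(|x|^p|q|+|q|^3). \tag{3}$$

*An approximate solution.* Define $A$ by $cA^{p-1}=\alpha(\alpha+1)$. In the equation $X'=-(2\int_0^X\Phi(u,0)\,du)^{1/2}$, the substitution $X=Az^{-\alpha}$ gives $z'=1+O(z^{-\alpha})$. Thus $t=z+o(z)$ for large $z$ with $|\arg z|<\pi$. Inverting by Rouché's theorem gives a solution
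$$X=At^{-\alpha}(1+o(1))$$
of $X''=\Phi(X,0)$. It is holomorphic in $(t,\mu)$ for large $|t|$ with $|\arg t|<3\pi/4$.

*The correction.* Let $\Delta$ be the second difference with step $1$. For $x=X+\xi$, equation (1) becomes $\Delta\xi=N(\xi)$, where
$$N(\xi)(t)=\Phi\big(x(t),x(t+1)-x(t)\big)-\Delta X(t).$$
It suffices to solve
$$\xi(t)=\sum_{j\ge1}j\,N(\xi)(t+j). \tag{4}$$

Put $\sigma=\operatorname{Re}t$, $\epsilon=\alpha/3$, $\nu=1+\alpha+\epsilon$ and $w(t)=|t|^{-\epsilon}\sigma^{-\nu}$. Work in the unit ball of the norm $\sup|\xi|/w$, on holomorphic functions in $\sigma>t_0$. Below, $o(1)$ refers to $t_0\to\infty$.

By (3) and Cauchy's estimates,
$$N(0)=O(|t|^{-2\alpha-3}+|t|^{-\alpha-4})=o(1)\,\sigma^{-2}w .$$
For $\xi$ in the ball, the arguments of $\Phi$ satisfy $|x|\le(1+o(1))|A|\sigma^{-\alpha}$ and $|q|\le C\sigma^{-\alpha-1}$. On the doubled polydisc the remainder in (3) is $O(\sigma^{-2\alpha-3})$. Cauchy's estimates therefore give
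$$|\Phi_x|\le\big((\alpha+1)(\alpha+2)+o(1)\big)\sigma^{-2},\qquad |\Phi_q|=o(1)\,\sigma^{-2}.$$
Since $|t+j|\ge|t|$, we also have
$$\sum_{j\ge1}j(\sigma+j)^{-2}w(t+j)\le\frac{1+o(1)}{\nu(\nu+1)}\,w(t).$$
Because $\nu>\alpha+1$, the right side of (4) is a contraction of the ball for large $t_0$. Its fixed point is holomorphic in $(t,\mu)$ and real for real arguments. In horizontal half-strips, $\xi'=O(\sigma^{-\nu})=o(|t|^{-\alpha-1})$. This proves (ii).

*Proof of (iii).* In the coordinates $(x_0,x_1)$, the graph has slope $x'(t+1)/x'(t)$. This tends to $e^{-\lambda}$ or to $1$, so the graph is $C^1$ up to $P$.

Two graphs as in (iii) are graphs of increasing functions with $0<f_i(x)<x$ for $x>0$. For fixed $x_1$, the abscissa $x_2$ decreases with $x_0$. Hence, near $P$,
$$f_1(x_0)<x_1<f_2(x_0)\quad\Longrightarrow\quad f_1(x_1)<x_2<f_2(x_1).$$
The open region between the graphs thus converges uniformly to $P$ under iteration. By area preservation it is empty. ∎

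Let $P,Q$ be saddles with abscissae $a<b$. A *connection* is an invariant Lipschitz graph over $[a,b]$ that joins $P$ and $Q$ and contains no other fixed point. Its interior orbits all run from $P$ to $Q$, or all from $Q$ to $P$. We call this its *direction*.

**Lemma 6.** *Suppose connections with the same direction exist for $\mu_0$ and for a sequence $\mu_j\to\mu_0$ with $\mu_j\ne\mu_0$. Then such connections exist for all $\mu$ near $\mu_0$. Every connection is $C^1$ on $[a,b]$.*

*Proof.* Say the direction is from $P$ to $Q$. Lemma 5 gives an unstable curve $\Sigma^u(t,\mu)$ to the right of $P$ and a stable curve $\Sigma^s(t,\mu)$ to the left of $Q$. Extend both to $t\in\mathbb R$ by $\Sigma(t+1,\mu)=G_\mu\Sigma(t,\mu)$. They are analytic in $(t,\mu)$ and are immersions in $t$.

If a connection exists, both curves parametrise its interior, by Lemma 5(iii). It is a Lipschitz graph, so their abscissae $x^u,x^s$ have positive $t$-derivatives. This gives the $C^1$ assertion.

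Choose $M$ such that, at $\mu_0$,
$$a<x^s(-M)<x^s(1-M)<x^u(M-1)<x^u(M)<b .$$
These inequalities persist near $\mu_0$. So do $\partial_tx^u>0$ on $(-\infty,M]$ and $\partial_tx^s>0$ on $[-M,\infty)$. The corresponding pieces of the two curves are therefore graphs of functions analytic in $(x,\mu)$.

For large $j$, the two functions agree on their overlap at $\mu=\mu_j$. By the identity theorem, they agree there for all $\mu$ near $\mu_0$. Their union is a $C^1$ graph. It is invariant because the overlap contains a fundamental domain of each curve. Its interior orbits run from $P$ to $Q$. ∎

We will use the following consequence.

> **Dichotomy.** Suppose the parameters with a connection of a given direction form a closed proper subset of an open interval. Then this subset has no accumulation point in the interval.

Indeed, its set of accumulation points is closed, and is open by Lemma 6.

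## 3. Generalised standard maps

For $k>0$, define a map of $\mathbb T\times\mathbb R$, and its lift to $\mathbb R^2$, by
$$F_k(x,y)=(x+\bar y,\bar y),\qquad \bar y=y+k\rho'(x).$$
Its orbits satisfy $x_{n-1}-2x_n+x_{n+1}=k\rho'(x_n)$.

**Proposition 7.** *Let $\rho$ be any nonconstant $2\pi$-periodic real-analytic function. There is a set $K\subset(0,-2/\min\rho'']$, with no positive accumulation point, such that $F_k$ has a horseshoe for every positive $k\notin K$. If $\rho$ is meromorphic on $\mathbb C$, then $K=\varnothing$.*

Suris's integrable maps [Su] show that $K$ cannot always be empty.

Choose consecutive global minima $a<b$ of $\rho$ such that $[a,b]$ contains a global minimum of $\rho''$. Then $P=(a,0)$ and $Q=(b,0)$ are saddles. Let $K$ be the set of $k>0$ for which some increasing homeomorphism $f$ of $[a,b]$ solves Herman's equation [He]
$$f(x)+f^{-1}(x)=2x+k\rho'(x). \tag{5}$$

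### 3.1. The set $K$ is discrete

A connection induces a solution of (5). Conversely, let $f$ solve (5). Both $f$ and $f^{-1}$ increase, so both are Lipschitz with constant $2+k\max\rho''$.

If $f(x)=x$, then $\int_a^x(f+f^{-1})=x^2-a^2$, so $\rho(x)=\rho(a)$. Hence $f$ has no interior fixed point. Exchanging $f$ and $f^{-1}$ if necessary, assume $f\ge\mathrm{id}$. Then $y=x-f^{-1}(x)$ is a connection from $P$ to $Q$.

So $K$ is exactly the set of parameters with a connection from $P$ to $Q$. It is closed in $(0,\infty)$ by Arzelà–Ascoli. The left side of (5) increases, so $k\le-2/\min\rho''$ on $K$. By the dichotomy, $K$ has no positive accumulation point.

### 3.2. There is a horseshoe when $k\notin K$

We use constrained minimisation in the manner of Mather [Ma]. Put $V=k(\rho-\min\rho)$ and
$$h(x,x')=\tfrac12(x'-x)^2+\tfrac12\big(V(x)+V(x')\big).$$
Let $H(x,x')$ be the infimum of the action $\sum h(x_n,x_{n+1})$ over finite chains in $[a,b]$ from $x$ to $x'$ with at least one step. The function $H$ is Lipschitz and symmetric, satisfies the triangle inequality, and vanishes at $(a,a)$ and $(b,b)$.

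**Claim.** *Some $\xi\in(a,b)$ satisfies $H(a,\xi)+H(\xi,b)>H(a,b)$.*

Suppose not, and put $U=H(a,\cdot)$. Then $H(\cdot,b)=H(a,b)-U$. Splitting off the last or the first step of a chain shows that
$$U(x)+h(x,x')-U(x')=\varphi(x)+\psi(x')-xx'$$
has minimum $0$ in either variable when the other is fixed. Here $\varphi=\frac12(x^2+V)+U$ and $\psi=\frac12(x^2+V)-U$.

Thus $\varphi$ and $\psi$ are convex conjugates on $[a,b]$, with slopes in $[a,b]$. Their sum is $C^1$, so each is $C^1$, and $\varphi'+\psi'=2x+V'$. This identity forces both derivatives to fix $a$ and $b$.

On the interval $(a',b')$ where $a<\varphi'<b$, conjugacy gives $\psi'\circ\varphi'=\mathrm{id}$. By continuity $a'=\psi'(a)=a$, and likewise $b'=b$. So $f=\varphi'$ solves (5), contradicting $k\notin K$. The claim follows.

Put $e_0=a$, $e_1=b$, $I_0=[a,\xi]$ and $I_1=[\xi,b]$. Consider the continuous function
$$\Pi(x)=\min_{i,j\in\{0,1\}}\big[H(e_i,x)+H(x,e_j)-H(e_i,e_j)\big].$$
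By the claim, and since $V(\xi)>0$, we can write $\Pi(\xi)=6\delta$ with $\delta>0$. Fix a chain from $a$ to $b$ with action below $H(a,b)+\delta$. We may take it monotone, since keeping only its successive records does not increase the action.

Let $N$ be large, and divide $\mathbb Z$ into blocks of length $3N$. Given a periodic word $(i_j)$ in $\{0,1\}$, minimise the action per period over periodic sequences with $x_n\in I_{i_j}$ on block $j$.

Replacing block $j$ by the constant $e_{i_j}$ shows that the minimiser has $\sum V(x_n)\le2\max h$ on that block. On $I_i$, the function $V$ vanishes only at $e_i$. So, for large $N$, the middle third of block $j$ contains an index $n_j$ with $h(x_{n_j},e_{i_j})<\delta$.

Between $n_j$ and $n_{j+1}$, compare the minimiser with the following admissible chain. Jump to $e_{i_j}$ and wait. If $i_{j+1}\ne i_j$, follow the fixed chain or its reverse, crossing $\xi$ at the block boundary. Then wait at $e_{i_{j+1}}$, and jump to $x_{n_{j+1}}$. This chain has action at most $H(e_{i_j},e_{i_{j+1}})+3\delta$.

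For any $n\in[n_j,n_{j+1}]$, the minimiser's action on this stretch is at least
$$H(e_{i_j},x_n)+H(x_n,e_{i_{j+1}})-2\delta .$$
Hence $\Pi(x_n)\le5\delta$ for all $n$, and the minimiser avoids a fixed neighbourhood of $\xi$.

If $x_n=a$, the derivative of the action in $x_n$ is $2a-x_{n-1}-x_{n+1}\le0$, so minimality makes it zero. The same argument applies at $b$. The minimiser is therefore an orbit.

These orbits give entropy at least $\log2/(3N)$ on the compact set of orbits whose abscissae stay in $[a,b]$. Projection of this set to the cylinder is boundedly finite-to-one, so it preserves entropy. Now (F1) gives a horseshoe.

### 3.3. The set $K$ is empty when $\rho$ is meromorphic

Suppose $k\in K$. In consecutive abscissae the map is
$$F(x_0,x_1)=(x_1,\,g(x_1)-x_0),\qquad g(x)=2x+k\rho'(x).$$
It is a biholomorphism between the subsets of $\mathbb C^2$ where $x_1$, respectively $x_0$, is not a pole of $g$.

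Parametrise the complex unstable curve at $P$ by $z=e^{\lambda t}$ near $0$ if $P$ has order one, and by $t$ in a left half-plane otherwise. In this parameter, $F$ acts as $z\mapsto e^\lambda z$ or as $t\mapsto t+1$.

Extend the parametrisation by forward iteration wherever $F$ is defined. Each step discards only countably many parameters, because a nonconstant holomorphic function takes values among the poles of $g$ only countably often. We obtain a holomorphic map $\Sigma^u:\Omega^u\to\mathbb C^2$, where $\widehat{\mathbb C}\setminus\Omega^u$ is compact and countable. Pulling back by $F^{-n}$ and using Lemma 5(i) or (ii) shows that $\Sigma^u$ is an injective immersion. Construct $\Sigma^s:\Omega^s\to\mathbb C^2$ at $Q$ in the same way.

Following Ushiki, glue $\Omega^u$ to $\Omega^s$ by identifying points that define the same germ of curve. The result is a Riemann surface $R$. It is Hausdorff by the identity theorem, and it is connected because both curves contain the connection.

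**The two parameters are related by a Möbius map.** Let $\zeta$ be a Möbius image of the parameter on $\Omega^u$, chosen so that the omitted set $\{\zeta_j\}$ lies in $\mathbb C$. Extend the function
$$\sum_j2^{-j}\log|\zeta-\zeta_j|$$
by $-\infty$ on $R\setminus\Omega^u$. At the boundary of $\Omega^u$ in $R$, all cluster values of $\zeta$ lie in $\{\zeta_j\}$. The extension is therefore subharmonic away from the pole of $\zeta$.

It follows that $R\setminus\Omega^u$ is polar, hence removable for $\zeta$. The extended $\zeta$ is open and is injective on a dense open set, so it is injective. The same applies to $\Omega^s$. Each parameter thus embeds $R$ in $\widehat{\mathbb C}$ with countable complement. By removability again, the transition between the two parameters is a Möbius map.

This Möbius map conjugates the two parameter actions, since it does so along the connection. Hence $P$ and $Q$ both have order one, or both have higher order.

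*Higher order.* The transition commutes with $t\mapsto t+1$, so $\Sigma^u(t)=\Sigma^s(t+\mathrm{const})$. By Lemma 5(ii), $\Sigma^u(t)\to P$ as $\operatorname{Im}t\to\infty$ on vertical lines far to the left. Applying $F$ finitely often gives the same limit on every vertical line. Likewise $\Sigma^s(t)\to Q$ on every vertical line. This contradicts $P\neq Q$.

*Order one.* The transition matches the attracting fixed points of the two actions, so $\Sigma^u(z)\to Q$ as $z\to\infty$. Call $z\in\Omega^u$ *terminal* if the second coordinate of $\Sigma^u(z)$ is a pole of $g$. Terminal points are nonzero and form a bounded set. At least one exists, since otherwise $\Sigma^u$ would be entire, bounded and nonconstant.

If $z_0$ is terminal, the second coordinate of $\Sigma^u(e^\lambda z)=F\Sigma^u(z)$ has a pole at $z_0$. It therefore takes all sufficiently large values in any neighbourhood of $z_0$. The poles of $g$ form an unbounded set, by periodicity. So there are terminal points arbitrarily near $e^\lambda z_0$. Repeating this contradicts boundedness, and Proposition 7 is proved. ∎

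## 4. The boundary limit

The reduction to $F_k$ is due to [BC]. We need the following form of it.

**Lemma 8.** *Let $\Gamma$ be $C^r$ with $r\ge3$. Write $B(s,\theta)=(s+\tau,\theta_1)$ with $0<\tau<2\pi$, and put $\beta=\cot\theta_1-\cot\theta$. Then $\tau$ and $\beta$ extend to $C^{r-3}$ functions on $\mathbb T\times[0,\pi]$, with*
$$\tau(s,0)=0,\qquad \beta(s,0)=\beta(s,\pi)=\tfrac23\rho'(s).$$

*Proof.* The chord has direction $\int_0^1\gamma'(s+u\tau)\,du$. So, near $\tau=0$, both angles are $C^{r-1}$ functions of $(s,\tau)$, with
$$\theta=\tfrac12\kappa\tau+\tfrac16\kappa'\tau^2+o(\tau^2),\qquad \theta_1=\tfrac12\kappa\tau+\tfrac13\kappa'\tau^2+o(\tau^2).$$
By the implicit function theorem, $\tau$ and $\theta_1$ are $C^{r-1}$ in $(s,\theta)$. Taylor's formula gives $\theta-\theta_1=\theta^2q(s,\theta)$, with $q\in C^{r-3}$ and $q(s,0)=\frac23\rho'$. Now use $\beta=\sin(\theta-\theta_1)/(\sin\theta\sin\theta_1)$. Near $\theta=\pi$, the same formulas hold for $\tau-2\pi$, $\theta-\pi$ and $\theta_1-\pi$. ∎

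Fix $\ell>0$. For $m\in\mathbb N$, use the coordinates $x=s$ and $y=\ell\cot\theta-2\pi m$. Then $T_\ell$ becomes
$$T^{(m)}:\qquad \bar y=y+\ell\beta(x,\theta),\qquad \bar x=x+\bar y+\tau(x,\theta)\pmod{2\pi}.$$
As $m\to\infty$, the function $\theta(y)$ tends to $0$ with all derivatives, locally uniformly. Therefore
$$T^{(m)}\longrightarrow F_{2\ell/3}\quad\text{in }C^{r-3}\text{ on compact sets}. \tag{6}$$

**Proof of Theorem 1(b), (c).** By (6) and (F2), if $r\ge4$ and $F_{2\ell/3}$ has a horseshoe, then $T_\ell$ has boundary horseshoes. Apply Proposition 7 and take $E=\frac32K$. ∎

**Proof of Corollary 2.** Let $\mathcal U_n$ be the set of $C^r$ tables for which $F_k$ has a horseshoe for every $k\in[1/n,n]$. It is open, by (F2) and compactness. By Proposition 7 it contains every table whose curvature is a nonconstant trigonometric polynomial.

Such tables are dense. Given a noncircular table with $\gamma'=e^{i\psi}$, approximate $\psi(s)-s$ by a trigonometric polynomial. The closing condition is $\int e^{i\psi}ds=0$. Its derivative $q\mapsto i\int qe^{i\psi}ds$ maps real trigonometric polynomials onto $\mathbb C$, because $\cos\psi$ and $\sin\psi$ are linearly independent. By the implicit function theorem, a small combination of two fixed trigonometric polynomials restores the condition.

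Thus $\bigcap_n\mathcal U_n$ is residual, and its members have boundary horseshoes at all heights. ∎

## 5. Thin coins: proof of Theorem 1(a)

Let $\Gamma$ be analytic and not of constant width. By part (b), it suffices to show that the heights without a horseshoe do not accumulate at $0$. We now allow every real $\ell$.

Let $d$ be the diameter of $\Gamma$, and put $L(s,s')=|\gamma(s)-\gamma(s')|$. Let $D\subset\mathbb R\times\{\pi/2\}$ consist of the phase points whose chord has length $d$. The width is a nonconstant analytic function, so $D$ is finite modulo $2\pi$. Let $G_\ell$ be the lift of $T_\ell^2$ that fixes $D$ pointwise.

With $\omega=\cos\theta\,ds$, we have $B^*\omega-\omega=dL$ and $S_\ell^*\omega-\omega=d(\ell/\sin\theta)$. Hence
$$G_\ell^*\omega-\omega=dW_\ell,\qquad W_\ell=L_1+L_2+\frac{\ell}{\sin\theta_1}+\frac{\ell}{\sin\theta_2},$$
where $L_1,L_2$ are the two chord lengths and $\theta_1,\theta_2$ are the arrival angles.

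Two fixed points on an invariant Lipschitz graph have the same $W_\ell$, as one sees by integrating along the arc between them. For $\ell\le0$ we have $W_\ell\le2d+2\ell$, with equality only on $D$. Consequently:

> $(*)$ For $\ell\le0$, a $G_\ell$-invariant Lipschitz graph that meets $D$ has all its fixed points in $D$.

### Step 1. The points of $D$ are saddles for $\ell\in(-\infty,\ell_+)$, for some $\ell_+>0$

Let $P=(a,\pi/2)\in D$, and let $a'\in(a,a+2\pi)$ be the other end of its chord. Use subscripts $0,1$ for values at $a,a'$. The width function $w$ satisfies $w+w''=\rho_0+\rho_1$ in the direction of the chord, where it has its maximum $d$. So $d\ge\rho_0+\rho_1$.

Along this orbit,
$$DB=\begin{pmatrix}d\kappa_0-1&d\\ \kappa_0\kappa_1(d-\rho_0-\rho_1)&d\kappa_1-1\end{pmatrix},\qquad DS_\ell=\begin{pmatrix}1&-\ell\\0&1\end{pmatrix}, \tag{7}$$
with the subscripts exchanged on the return chord. For $\ell\le0$ these matrices are nonnegative with positive diagonal. Hence the upper right entry of $DG_\ell(P)$ is positive for $\ell\le0$, and also for small $\ell>0$.

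For $x$ near $a$ there is thus a unique point $(x,\theta)$ near $P$ whose image has the form $(x,\bar\theta)$. Let $v_\ell(x)$ be the value of $W_\ell$ at this point. It is analytic in $(x,\ell)$, and
$$v_\ell'(x)=\cos\bar\theta-\cos\theta. \tag{8}$$

Since $\partial_2^2L(a,a')=1/d-\kappa_1<0$, the function $\delta(x)=d-\max_{s\text{ near }a'}L(x,s)$ is analytic. It is nonnegative and has an isolated zero at $a$. So $\delta(x)=e(x-a)^{p+1}+\cdots$, with $e>0$ and $p$ odd.

For $\ell<0$, consider the function of $(s_1,s_2,s_3)$
$$L(x,s_1)-\sqrt{\ell^2+(s_2-s_1)^2}+L(s_2,s_3)-\sqrt{\ell^2+(x+2\pi-s_3)^2}.$$
Its critical points are the orbit segments of $G_\ell$ from abscissa $x$ to abscissa $x$, and its value at such a point is $W_\ell$. At $x=a$ it has a strict local maximum at $(a',a',a+2\pi)$. So, for $x$ near $a$, its local maximum value is $v_\ell(x)$.

Every value is at most $(d-\delta(x))+d+2\ell$. Taking $s_3=x+2\pi$, and $s_1=s_2$ equal to the maximiser of $L(x,\cdot)$, gives the value $2(d-\delta(x))+2\ell$. Therefore
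$$\delta(x)\le v_\ell(a)-v_\ell(x)\le2\delta(x).$$
It follows that $v_\ell(a)-v_\ell(x)=e(\ell)(x-a)^{p+1}+\cdots$ with $e(\ell)\ge e$ for all $\ell<0$. The Taylor coefficients are analytic in $\ell$. So the same expansion holds for small $\ell\ge0$, with $e(\ell)>0$.

By (8), $\bar\theta-\theta=(p+1)e(\ell)(x-a)^p+\cdots$. Multiplying by the positive upper right entry of $DG_\ell(P)$ gives (2).

### Step 2. Negative heights with a connection do not accumulate in $(-\infty,0)$

Fix consecutive points $P,Q\in D$, with abscissae $a<b$, and fix a direction. Let $\mathcal C$ be the set of $\ell<0$ with such a connection. By the dichotomy, it suffices to show that $\mathcal C$ is closed in $(-\infty,0)$ and bounded below.

Let $\ell\in\mathcal C$, with connection $C_0$. Applying $B,S_\ell,B,S_\ell$ in turn gives arcs $C_1,C_2,C_3$ and $C_4=C_0+(2\pi,0)$. Let $s_i(x)$ be the abscissa of the point of $C_i$ that comes from $x\in[a,b]$. We know that $s_0',s_4'>0$. We claim that every $s_i'$ is positive.

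At the endpoint from which orbits leave, the tangent to $C_0$ spans the eigenspace of the largest eigenvalue of $DG_\ell$. By (7) and the Perron–Frobenius theorem, its slope is nonnegative. So (7) gives $s_i'>0$ there for all $i$.

For $\ell<0$, both $B$ and $S_\ell$ have positive twist, and their inverses have negative twist. If the tangent to $C_i$ were vertical, then $s_{i-1}'$ and $s_{i+1}'$ would have strictly opposite signs. This cannot happen at the first point where some $s_i'$ vanishes, since all $s_j'\ge0$ there. The claim follows.

Thus every $C_i$ is a graph. The map $S_\ell$ fixes their endpoints. So $C_1$ and $C_2$ lie over the same interval, as do $C_3$ and $C_4$, and these intervals do not depend on $\ell$. Hence
$$|\ell\cot\theta|\le M\quad\text{on every }C_i, \tag{9}$$
with $M$ independent of $\ell$.

*Closedness.* For $\ell$ in a compact subset of $(-\infty,0)$, inequality (9) keeps the arcs in a compact set. On that set the twist argument also excludes tangents uniformly close to vertical. The connections are therefore uniformly Lipschitz. A limit of them is an invariant Lipschitz graph, and by $(*)$ it is a connection, with the same direction.

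*Boundedness.* Suppose $\mathcal C$ is unbounded below. Letting $\ell\to-\infty$ in (9) shows that every normal chord starting on $\gamma([a,b])$ is also normal at its other end. Then $[a,b]\times\{\pi/2\}$ consists of fixed points of $G_0$, contradicting $(*)$.

### Step 3. Conclusion

Suppose $\ell_j\downarrow0$ and no $T_{\ell_j}$ has a horseshoe. By (F5), for large $j$ two KAM graphs bound an invariant annulus $\mathbb A_j$ containing $D$, with boundary rotation numbers on either side of $1/2$. These annuli lie in a fixed compact subset of $\mathbb A$, on which $T_{\ell_j}\to B$. So $T_{\ell_j}$ has uniformly positive twist on $\mathbb A_j$.

By (F1) its entropy there is zero. By (F3) it has an invariant graph $\mathcal G_j$ of rotation number $1/2$, and these graphs are uniformly Lipschitz.

The fixed points of $G_{\ell_j}$ on $\mathcal G_j$ are exactly those that maximise $W_{\ell_j}$ among its fixed points in $\mathbb A_j$. To see this, write the graph as $\cos\theta=u'(s)$, and let $h$ be the generating function of $T_{\ell_j}$. By the twist condition, $h(s,s')+u(s)-u(s')$ attains its maximum exactly at consecutive abscissae of orbits on the graph. Summing over a period gives the assertion.

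Comparing with $D$, we see that these maximisers satisfy $L_1+L_2\ge2d-O(\ell_j)$. They therefore approach $D$. By Step 1, the points of $D$ are isolated fixed points, uniformly for $\ell$ near $0$. All of them have the same $W_\ell$. So, for large $j$, the fixed points on $\mathcal G_j$ are exactly the points of $D$.

The part of $\mathcal G_j$ between $P$ and $Q$ is thus a connection. Along a subsequence these connections have the same direction and converge. By $(*)$, their limit is a connection for $G_0$. Lemma 6 now gives connections for all $\ell$ near $0$, including an interval of negative $\ell$. This contradicts Step 2. ∎

## 6. Proof of Theorem 3

Let $Y_m$ be the affine function of $\cos\theta$ that equals $0$ at $y=0$ and $2\pi$ at $y=2\pi$. Since
$$\frac{d\cos\theta}{dy}=\ell^2\big(\ell^2+(2\pi m+y)^2\big)^{-3/2},$$
we have $Y_m(y)\to y$ with all derivatives, locally uniformly. In the coordinates $(x,Y_m)$, the map $T^{(m)}$ is exact area-preserving. By (6), it converges to $F_{2\ell/3}$ in $C^{r_0}$.

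The $C^{r_0}$ distance from $F_{2\ell/3}$ to $(x,y)\mapsto(x+y,y)$ is at most an absolute constant times $\ell\|\rho'\|_{C^{r_0}}$. So, for a suitable $c_\eta$, (F4) applies with $\eta/2$ for all large $m$.

The bands $2\pi m\le\ell\cot\theta\le2\pi(m+1)$ tile a neighbourhood of $\{\theta=0\}$. On band $m$, the measure $ds\,d\theta$ is a constant multiple of $(1+o(1))\,dx\,dY_m$. The invariant curves therefore cover a fraction at least $1-\eta/2-o(1)$ of that band. Band $m$ has measure of order $m^{-2}$, while the later bands have total measure of order $m^{-1}$. The one band cut by $\theta=\delta$ is thus negligible as $\delta\to0$. ∎

## 7. Proof of Theorem 4

The idea is related to Moeckel's drift for pairs of twist maps without common invariant curves [Moe]. With $v=\cot\theta$, the lift of $T_\ell$ is
$$\bar v=v+\beta(s,v),\qquad \bar s=s+\tau+\ell\bar v,\qquad 0<\tau<2\pi .$$

On every horizontal circle, $\beta$ takes both signs. Otherwise $B$ would map the circle weakly to one side of itself, and area preservation would make it invariant. On the two boundary circles, $\beta=\frac23\rho'$ also takes both signs, since $\Gamma$ is not a disc.

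By Lemma 8 and compactness, there are $c>0$ and $\eta\in(0,c]$ such that $\max_s\beta(s,v)\ge4c$ for every $v$, and
$$|\beta(s,v)-\beta(s,v')|\le c\quad\text{whenever }|v-v'|\le\eta .$$
Put $c_*=c+\eta$, and let $\ell\ge6\pi/\eta$.

Call a path an *$n$-path* if $v\in[nc_*-\eta,\,nc_*]$ along it and its $s$-range has length $2\pi$. On an $n$-path, $\bar v$ takes a value at most $nc_*+c$. It also takes a value at least $nc_*-\eta+3c\ge(n+1)c_*$. So, along some subpath, $\bar v$ stays in the interval $[(n+1)c_*-\eta,\,(n+1)c_*]$ and crosses it.

Along this subpath, $\bar s$ varies by at least $\ell\eta-4\pi\ge2\pi$. Hence every $n$-path has a subpath whose image is an $(n+1)$-path.

Start from a horizontal $(-N)$-path. Nested subpaths give an orbit with $v_n\in[nc_*-\eta,\,nc_*]$ for all $n\ge-N$. Letting $N\to\infty$ and using compactness gives such an orbit for all $n\in\mathbb Z$.

This orbit runs from one end of $\mathbb A$ to the other, so no essential invariant curve exists. Conversely, a Gutkin circle is invariant under every $T_\ell$. ∎

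## References

[AMS] M.-C. Arnaud, J. E. Massetti, A. Sorrentino, *On the fragility of periodic tori for families of symplectic twist maps*, Adv. Math. 429 (2023).

[An] S. Angenent, *A remark on the topological entropy and invariant circles of an area preserving twist map*, IMA Vol. Math. Appl. 44 (1992).

[BC] S. Barbieri, A. Clarke, *Existence and nonexistence of invariant curves of coin billiards*, arXiv:2411.13214.

[BGM] I. Baldomá, D. Gil-Rams, P. Martín, *Splitting of separatrices in generalized standard maps*, arXiv:2611.19842.

[Bi] M. Bialy, C. Fierobe, A. Glutsyuk, M. Levi, A. Plakhov, S. Tabachnikov, *Open problems on billiards and geometric optics*, arXiv:2110.10750.

[Fo] E. Fontich, *Transversal homoclinic points of a class of conservative diffeomorphisms*, J. Differential Equations 87 (1990).

[FS] C. Fierobe, A. Sorrentino, *On the existence of periodic invariant curves for analytic families of twist maps and billiards*, arXiv:2407.17090.

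[Ge] V. Gelfreich, *A proof of the exponentially small transversality of the separatrices for the standard map*, Comm. Math. Phys. 201 (1999).

[Gu] E. Gutkin, *Capillary floating and the billiard ball problem*, J. Math. Fluid Mech. 14 (2012).

[He] M. Herman, *Sur les courbes invariantes par les difféomorphismes de l'anneau*, Astérisque 103–104 (1983).

[Ka] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, with a supplement by A. Katok and L. Mendoza, Cambridge, 1995.

[La] V. F. Lazutkin, *The existence of caustics for a billiard problem in a convex domain*, Math. USSR Izv. 7 (1973); *KAM Theory and Semiclassical Approximations to Eigenfunctions*, Springer, 1993.

[Ma] J. Mather, *Variational construction of orbits of twist diffeomorphisms*, J. Amer. Math. Soc. 4 (1991).

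[Mo] J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton, 1973.

[Moe] R. Moeckel, *Generic drift on Cantor sets of annuli*, Contemp. Math. 292 (2002).

[Ol] F. Oliveira, *Positive topological entropy for the standard map*, arXiv:2404.02209.

[Pö] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982).

[Su] Yu. B. Suris, *Integrable mappings of the standard type*, Funct. Anal. Appl. 23 (1989).

[Us] S. Ushiki, *Sur les liaisons-cols des systèmes dynamiques analytiques*, C. R. Acad. Sci. Paris 291 (1980).
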